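\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{defn}[subsubsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\bA}{{\mathbf A}} \nc{\bB}{{\mathbf B}} \nc{\bC}{{\mathbf C}}
\nc{\bD}{{\mathbf D}} \nc{\bE}{{\mathbf E}} \nc{\bI}{{\mathbf I}}
\nc{\bJ}{{\mathbf J}} \nc{\bK}{{\mathbf K}} \nc{\bL}{{\mathbf L}}
\nc{\bN}{{\mathbf N}} \nc{\bV}{{\mathbf V}}
\nc{\CF}{{\mathcal F}} \nc{\CG}{{\mathcal G}} \nc{\CP}{{\mathcal P}}
\nc{\BA}{{\mathbb A}} \nc{\BP}{{\mathbb P}} \nc{\fc}{{\mathfrak c}}
\nc{\IndCoh}{{\on{IndCoh}}} \nc{\QCoh}{{\on{QCoh}}} \nc{\Coh}{{\on{Coh}}}
\nc{\DGCat}{\on{DGCat}_{\on{cont}}}
\nc{\Corr}{{\on{Corr}}} \nc{\Cyc}{{\on{Cyc}}} \nc{\Trip}{{\on{Trip}}}
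\nc{\Pair}{{\on{Pair}}} \nc{\QAff}{{\on{QAff}}}
\nc{\Maps}{\on{Maps}} \nc{\Funct}{\on{Funct}} \nc{\Spec}{\on{Spec}}
\nc{\op}{{\on{op}}} \nc{\emb}{{\on{emb}}} \nc{\pr}{{\on{pr}}}
\nc{\ul}{\underline}

\begin{document}

\title{Ind-coherent sheaves on correspondences, via cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gaitsgory's theorem that ind-coherent sheaves define a functor on
correspondences of Noetherian DG schemes. The functor is read off from a presentation by
generators and relations on which correspondences act tautologically. The proof uses neither
Nagata's compactification theorem, nor multisimplicial gluing, nor $(\infty,2)$-categories of
correspondences.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\ssec{What has to be proved?}

\sssec{}

Let $\bC$ be the $\infty$-category of Noetherian DG schemes over a field $k$ of characteristic $0$.
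The assignment $X\mapsto \IndCoh(X)$ is functorial in three elementary ways. There are direct
images $f_*$ for all maps, their right adjoints $p^!$ for proper maps, and their left adjoints $j^*$
for open embeddings. These give functors
$$\IndCoh_*,\qquad \IndCoh^!_{\on{proper}},\qquad \IndCoh^*_{\on{open}}$$
from $\bC$, $(\bC_{\on{proper}})^\op$ and $(\bC_{\on{open}})^\op$, respectively, to the
$\infty$-category $\DGCat$ of cocomplete DG categories and continuous functors.

\medskip

Let $\Corr$ be the $\infty$-category with the same objects as $\bC$, in which a morphism from $X$
to $Y$ is a diagram
\begin{equation} \label{e:corr}
X\overset{g}\longleftarrow Z\overset{f}\longrightarrow Y
\end{equation}
with $g$ almost of finite type. Composition is by fiber product. We call $g$ the \emph{horizontal}
and $f$ the \emph{vertical} arrow. No separatedness is assumed.

\begin{thm}[{\cite[Theorem 5.2.2]{Ga}}] \label{t:main}
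There is a canonical functor
$$\IndCoh_{\on{corr}}:\Corr\to \DGCat,$$
together with canonical isomorphisms between

\smallskip

\noindent{\em(a)} its restriction to $(\bC_{\on{proper}})^\op$ and $\IndCoh^!_{\on{proper}}$;

\smallskip

\noindent{\em(b)} its restriction to $(\bC_{\on{open}})^\op$ and $\IndCoh^*_{\on{open}}$;

\smallskip

\noindent{\em(c)} its restriction to $\bC$ and $\IndCoh_*$.
\end{thm}

The paper \cite{Ga} does not designate a main theorem, but this is its central one. It provides the
$!$-pullback and base change, on which the treatment there of descent, Serre duality and stacks
is built.

\ssec{Why another proof?}

\sssec{}

The existing proofs factor a separated map as an open embedding followed by a proper map, show
that the category of factorizations is contractible, and apply a general gluing theorem. In \cite{Ga}
the $\infty$-categorical proof of the gluing theorem is postponed to \cite{GR}, where it is carried
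out with $(\infty,2)$-categories. Liu and Zheng \cite{LZ} glue by means of multisimplicial sets; see
also \cite[Appendix A.5]{Ma} and \cite[Lecture IV]{Sch1}.

\medskip

The simplest approach that we know of is that of Cnossen, Lenz and Linskens \cite{CLL}. They prove a
universal property of an $(\infty,2)$-category of iterated correspondences, using parametrized higher
category theory. To deduce Theorem \ref{t:main} from it, one still needs compactifications of
Noetherian DG schemes, the base change properties of $\IndCoh$, and a descent argument for
non-separated maps.

\sssec{The idea}

By the Yoneda lemma, it is enough to make correspondences act on
$$\bD(X):=\Funct_{\on{cont}}(\IndCoh(X),\bE),$$
naturally in $\bE\in \DGCat$. A map $t:T\to X$ almost of finite type and an object $M\in \bD(T)$
ought to give an object $M\circ t^!\in \bD(X)$. Instead of defining this object, we keep $(T,M)$ as a
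formal symbol, and we record an open subset $U\subset T$ on which $M$ lives. We call such symbols
\emph{cycles}.

\medskip

A correspondence acts on cycles by base change and composition. This involves no choices, so there is
no coherence problem. It remains to prove a statement about \emph{one} scheme $X$: inverting some
evident morphisms between cycles gives back $\bD(X)$. This is Theorem \ref{t:present}. Its proof
comes down to the fact that a non-empty category with binary products is contractible.

\sssec{}

This argument replaces both the gluing theorem and the theory of compactifications. We never take the
closure of a DG subscheme, and the only compactification whose existence we need is
$\BA^n\subset (\BP^1)^n$. We prove all of Theorem \ref{t:main}, including the homological algebra that
goes into it. We do not discuss the uniqueness statements, or the monoidal and $2$-categorical
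enhancements, that \cite{GR} and \cite{CLL} provide in addition.

\ssec{Relation to earlier work}

\sssec{}

The closest work is \cite{CLL}. There, too, the functor is obtained from freely generated objects,
and the key step computes a localization. The difference is that we localize directly to the given
category $\bD(X)$, so that no universal object has to be identified.

\medskip

Several ingredients are borrowed. The statements of Sect.~\ref{s:homol} are in \cite{Ga}, which for
classical schemes builds on \cite{Kr}. The use of a right Kan extension in Sect.~\ref{s:general}
follows \cite[Sect. 6.2]{Ga}. Condition (D2) below is the support property in Deligne's construction
\cite{De}. Comparing two embeddings by way of their product is the device used for embeddable
morphisms in \cite[Chapter III, \S 8]{Ha}. Our morphisms of pairs are a variant of the partially
defined proper maps that govern cohomology with compact support, see, e.g., \cite{Ku}. The action of
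correspondences on slice categories is an instance of Barwick's unfurling \cite{Ba}, although we
construct it directly. The words ``cycle" and ``move" are meant to recall geometric K-homology
\cite{BD}.

\sssec{}

Nagata's theorem has been avoided before in other settings. For pseudofunctors between derived
categories this is done in \cite{Na} and, for flat maps of DG rings, in \cite{AJL}. The solid modules
of Clausen and Scholze \cite{Sch2} give another route. Chu \cite{Ch} defines exceptional direct images
without choosing a factorization, but appeals to \cite{CLL} to pass to correspondences. The paper
\cite{CKN} takes a functor on correspondences as its input.

\ssec{Contents of the paper}

Sect.~\ref{s:homol} contains the homological algebra. In Sect.~\ref{s:cycles} we present $\bD(X)$ by
cycles. In Sect.~\ref{s:action} we let correspondences act, and obtain the functor for horizontal
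arrows that factor through an immersion into $(\BP^1)^n\times X$. In Sect.~\ref{s:general} we remove
this restriction by Zariski descent.

\ssec{Conventions and notation}

\sssec{DG schemes}

All DG schemes are Noetherian: they have a finite cover by opens $\Spec(A)$ with $H^0(A)$ Noetherian
and each $H^i(A)$ finitely generated over it. As in \cite{Ga}, a map is \emph{almost of finite type}
(abbreviated to \emph{aft}), proper, or a closed embedding, if the underlying map of classical schemes
is of finite type, proper, or a closed embedding. An \emph{immersion} is a closed embedding followed
by an open embedding. Immersions are stable under composition and base change. A map $h$ is
\emph{proper over} an open subset $V$ of its target if $h^{-1}(V)\to V$ is proper.

\medskip

We use the following standard facts about $\QCoh$ (see \cite[Chapter 3]{GR}). It satisfies Zariski
descent. The functors $f_*$ are continuous, have bounded cohomological amplitude, and commute with
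arbitrary base change. We also use Grothendieck's theorem that proper direct images preserve coherence.

\sssec{$\infty$-categories}

``Category" means $(\infty,1)$-category, and we enlarge the universe when needed. We use the basic
theory of fibrations, cofinality and Kan extensions from \cite{Lu}. We write $\bB^\simeq$ for the
maximal subgroupoid of $\bB$, and $|\bB|$ for the groupoid obtained by inverting all arrows. The
category $\bB$ is \emph{contractible} if $|\bB|$ is.

\medskip

A functor is \emph{initial} if its opposite is cofinal; restriction along it does not change limits.
Left adjoints are initial. A functor $\bJ_0\to \bJ$ is initial if $(\bJ_0)_{/y}$ is contractible for
every $y\in \bJ$ (\cite[Theorem 4.1.3.1]{Lu}). About categories of correspondences we use only their
definition (\cite[Sect. 5.1]{Ga}, \cite{Ba}).

\sssec{Passing to adjoints} \label{sss:adj}

Let $F:\bI\to \DGCat$ be a diagram whose transition functors have continuous right adjoints. Its
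coCartesian fibration over $\bI$ is then also Cartesian, and as such it defines the diagram
$F^R:\bI^\op\to \DGCat$ of right adjoints.

\medskip

This operation commutes with $\Funct_{\on{cont}}(-,\bE)$, naturally in $\bE$. That is, the Cartesian
fibration over $\bI$ classified by $\Funct_{\on{cont}}(F(-),\bE)$ is also the coCartesian fibration
classified by $\Funct_{\on{cont}}(F^R(-),\bE)$. Indeed, both are the relative category of functors
from the fibration of $F$ to $\bE$. For plain functors this is \cite[Proposition 7.3]{GHN} and its
dual. Continuity cuts out full subcategories, and $k$-linearity is imposed by the usual cosimplicial
limit.

\section{The input from homological algebra} \label{s:homol}

\ssec{The three elementary functors}

\sssec{}

Let $\Coh(X)\subset \QCoh(X)$ consist of the bounded objects with coherent cohomology, and let
$\IndCoh(X)$ be its ind-completion. It has a t-structure whose two halves are the ind-completions of
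$\Coh(X)^{\leq 0}$ and $\Coh(X)^{\geq 0}$.

\begin{lem} \label{l:plus}
The natural functor $\IndCoh(X)^{\geq 0}\to \QCoh(X)^{\geq 0}$ is an equivalence. Hence
$\IndCoh(X)^+\simeq \QCoh(X)^+$.
\end{lem}

\begin{proof}
Every $\CF\in \Coh(X)^{\geq 0}$ is compact in $\QCoh(X)^{\geq 0}$. For affine $X$ this holds because
$\CF$ receives a map from a perfect complex with cone in degrees $\leq -2$. In general, mapping spaces
on $X$ are finite limits of mapping spaces on affine opens. So our functor is fully faithful. It
preserves colimits, as $\Coh(X)^{\geq 0}$ is closed under finite colimits in $\QCoh(X)^{\geq 0}$.

Its right adjoint is conservative. Indeed, if a map in $\QCoh(X)^{\geq 0}$ has non-zero fiber, the
lowest cohomology sheaf of the fiber has a non-zero coherent subsheaf, so the fiber receives a
non-zero map from an object of $\Coh(X)^{\geq 0}$.
\end{proof}

\sssec{}

Consider exact functors $\QCoh(X)^+\to \QCoh(Y)^+$ that are left t-exact up to a shift and preserve
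filtered colimits taken in $\QCoh(X)^{\geq 0}$. By the lemma, restricting to $\Coh(X)$ and
ind-extending identifies them with the continuous functors $\IndCoh(X)\to \IndCoh(Y)$ that are left
t-exact up to a shift. So diagrams of such functors, and adjunctions between them, extend uniquely to
$\IndCoh$.

\medskip

Applied to direct images and to restrictions to opens, this defines $\IndCoh_*$ and
$\IndCoh^*_{\on{open}}$. It also shows that on $\bC_{\on{open}}$ the former is obtained from the latter
by passing to right adjoints. For $p$ proper, $p_*$ preserves $\Coh$, so its right adjoint $p^!$ is
continuous. Passing to right adjoints in $\IndCoh_*$ defines $\IndCoh^!_{\on{proper}}$.

\ssec{Base change and gluing}

\begin{prop} \label{p:input}
Consider a Cartesian square in $\bC$:
$$
\begin{CD}
X' @>{f'}>> X \\
@V{q'}VV @VV{q}V \\
Y' @>{f}>> Y.
\end{CD}
$$

\noindent{\em(a)} If $q$ is an open embedding, then $q^*f_*\to f'_*q'^*$ is an isomorphism.

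\smallskip

\noindent{\em(b)} If $q$ is proper, then $f'_*q'^!\to q^!f_*$ is an isomorphism.

\smallskip

\noindent{\em(c)} If $q$ is proper and $f$ is an open embedding, then $f'^*q^!$ takes the unit
$\on{Id}\to f_*f^*$ to an isomorphism.
\end{prop}

\begin{proof}
All the functors are continuous, so we may evaluate on coherent objects and use Lemma \ref{l:plus}.
Point (a) then becomes base change for $\QCoh$.

\medskip

For (b), note that $q_*$ has bounded amplitude, both on $\QCoh$ and on $\IndCoh$. So its right
adjoints in the two settings preserve the bounded below subcategories, and therefore agree on them.
For $\QCoh$, the map in (b) is obtained by passing to right adjoints in the isomorphism
$f^*q_*\to q'_*f'^*$.

\medskip

For (c), let $\CF\in \Coh(Y)$. The fiber of $\CF\to f_*f^*\CF$ is bounded, and its cohomology sheaves
vanish on $Y'$. Each of them is a filtered union of coherent sheaves of the form $i_*\CG$, where
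$i:Z\to Y$ is a closed embedding with image disjoint from $Y'$. So it suffices to see that
$f'^*q^!i_*=0$. By (b) and (a), this functor factors through
$\IndCoh(Z\times_Y X')=\IndCoh(\emptyset)=0$.
\end{proof}

\begin{lem} \label{l:MV}
If $X=U_1\cup U_2$ is an open cover and $U_{12}=U_1\cap U_2$, restriction gives an equivalence
$$\IndCoh(X)\to \IndCoh(U_1)\underset{\IndCoh(U_{12})}\times \IndCoh(U_2).$$
\end{lem}

\begin{proof}
The right adjoint takes a compatible triple to the fiber product of its three direct images, and so is
continuous. The counit is invertible by Proposition \ref{p:input}(a). The unit is invertible on
$\Coh(X)$ by descent for $\QCoh$, and hence everywhere.
\end{proof}

\section{A presentation by cycles} \label{s:cycles}

In this section we fix $\bE\in \DGCat$ and $X\in \bC$.

\ssec{The coefficients}

\sssec{}

Set $\bD(T):=\Funct_{\on{cont}}(\IndCoh(T),\bE)$. The functor $\IndCoh_*$ makes $\bD$ a contravariant
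functor on $\bC$, with exact transition functors
$$h^\diamond(M):=M\circ h_*.$$
For an open embedding $j:U\to T$ we write $M|_U$ for $j^\diamond M$.

\medskip

Precomposition reverses adjunctions. So for $p$ proper, $p^\diamond$ has the \emph{left} adjoint
$p_\sharp(M):=M\circ p^!$. For $j$ open, $j^\diamond$ has the \emph{right} adjoint
$j_\diamond(M):=M\circ j^*$. We say that $M\in \bD(T)$ is \emph{$U$-local} if
$M\to j_\diamond(M|_U)$ is an isomorphism. Proposition \ref{p:input} gives:

\medskip

\noindent(D1) The functors $p_\sharp$ and $j_\diamond$ commute with arbitrary base change.

\smallskip

\noindent(D2) The functor $p_\sharp$ takes $p^{-1}(U)$-local objects to $U$-local objects.

\sssec{} \label{sss:local}

By (D1), the functor $h^\diamond$ takes $U$-local objects to $h^{-1}(U)$-local ones. Base change of $j$
along itself shows that $j_\diamond$ is fully faithful, so its image consists of the $U$-local objects.
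Consequently, for $V\subset U$, an object $M$ is $V$-local if and only if $M$ is $U$-local and $M|_U$
is $V$-local.

\ssec{Cycles and moves}

\sssec{}

A \emph{pair} over $X$ is an aft map $t:T\to X$ together with an open subset $U\subset T$. A morphism
of pairs $(T,U)\to (T',U')$ is a map $h:T\to T'$ over $X$ such that
$$h^{-1}(U')\subset U \quad\text{and}\quad h \text{ is proper over } U'.$$
These conditions are preserved by composition, so we obtain a category $\Pair(X)$.

\begin{defn}
A \emph{cycle} over $X$ is a triple $(T,U,M)$, where $(T,U)$ is a pair over $X$ and $M\in \bD(T)$ is
$U$-local. A morphism $(T,U,M)\to (T',U',M')$ is a morphism of pairs $h$ together with a map
$M\to h^\diamond M'$.
\end{defn}

Formally, the category $\Cyc(X)$ of cycles is a full subcategory of the Cartesian fibration over
$\Pair(X)$ classified by $(T,U)\mapsto \bD(T)$. There is a fully faithful functor
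$$\iota:\bD(X)\to \Cyc(X),\qquad M\mapsto (X,X,M).$$

\sssec{}

Cycles can be pushed forward. Let $(T,U,M)$ be a cycle and $h:(T,U)\to (T',U')$ a morphism of pairs.
Put $V=h^{-1}(U')$, let $p:V\to U'$ be the induced proper map, and let $j:U'\to T'$ be the inclusion.
Set
\begin{equation} \label{e:push}
h_+M:=j_\diamond\, p_\sharp(M|_V).
\end{equation}
If $N\in \bD(T')$ is $U'$-local, then $h^\diamond N$ is $V$-local, and therefore
\begin{equation} \label{e:univ}
\Maps(M,h^\diamond N)\simeq \Maps(M|_V,p^\diamond(N|_{U'}))\simeq \Maps(h_+M,N).
\end{equation}
For a further morphism of pairs $h':(T',U')\to (T'',U'')$ and a $U''$-local $M''$, the object
$N=h'^\diamond M''$ is $U'$-local. So \eqref{e:univ} shows that $\Cyc(X)\to \Pair(X)$ is a coCartesian
fibration, with coCartesian arrows $(T,U,M)\to (T',U',h_+M)$.

\medskip

The operation $h_+$ begins by restricting $M$ to $V$. We shall invert the arrows for which this
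restriction loses nothing.

\begin{defn}
A morphism $(T,U,M)\to (T',U',M')$ over $h$ is a \emph{move} if it is coCartesian and $M$ is
$h^{-1}(U')$-local.
\end{defn}

We write $W$ for the class of moves. It need not be closed under composition, but it has the following
cancellation property.

\begin{lem} \label{l:cancel}
If $w$ and $u\circ w$ are moves, then so is $u$.
\end{lem}

\begin{proof}
Let $w:(T,U,M)\to (T',U',M')$ lie over $h$, and let $u$ lie over $h':(T',U')\to (T'',U'')$. The arrow
$u$ is coCartesian because $w$ and $u\circ w$ are. Put $V'=h'^{-1}(U'')\subset U'$. By assumption, $M$
is $h^{-1}(V')$-local. In the notation of \eqref{e:push} we have $M'|_{U'}\simeq p_\sharp(M|_V)$, which
is $V'$-local by (D2). Hence $M'$ is $V'$-local, by Sect.~\ref{sss:local}.
\end{proof}

\ssec{The presentation}

\sssec{}

Let $\CP$ be a class of proper $X$-schemes that contains $X$ and is closed under fiber products over
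$X$. Let $\Cyc^\CP(X)\subset \Cyc(X)$ be the full subcategory of cycles $(T,U,M)$ for which $T$ admits
an immersion over $X$ into a member of $\CP$. The immersion is not part of the data.

\begin{thm} \label{t:present}
The functor $\iota$ induces an equivalence $\bD(X)\to \Cyc^\CP(X)[W^{-1}]$.
\end{thm}

Write $\bB=\Cyc^\CP(X)$, and let $\bA\subset \bB$ be the full subcategory where $T\in \CP$. We shall
show that both functors
$$\bD(X)\to \bA[W^{-1}]\to \bB[W^{-1}]$$
are equivalences. Note that any $X$-map between members of $\CP$ is proper.

\sssec{Step 1: proper cycles}

Let $\bA'\subset \bA$ be the full subcategory where $U=T$. Its inclusion has the right adjoint
$(T,U,M)\mapsto (T,T,M)$. The functor $\iota:\bD(X)\to \bA'$ has the left adjoint
$(T,T,M)\mapsto t_\sharp M$. Let $\Gamma:\bA\to \bD(X)$ be the composite of these two adjoints. Then
$\Gamma\circ\iota\simeq \on{Id}$, and the counit and the unit give natural transformations
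$$(T,U,M)\longleftarrow (T,T,M)\longrightarrow (X,X,t_\sharp M)$$
that connect $\on{Id}_\bA$ with $\iota\circ \Gamma$. Both consist of moves.

\medskip

It remains to check that $\Gamma$ inverts moves. For a move $(T,U,M)\to (T',U',M')$ in $\bA$ over $h$,
the object $h_\sharp M$ is $U'$-local by (D2). It thus has the universal property \eqref{e:univ}, so
$h_\sharp M\to M'$ is an isomorphism. Hence so is $t_\sharp M\simeq t'_\sharp h_\sharp M\to t'_\sharp M'$.
This proves that $\bD(X)\simeq \bA[W^{-1}]$.

\sssec{Step 2: maps to proper pairs}

Fix $b=(T,U,M)\in \bB$. Let $\bJ$ be the category of morphisms of pairs
$$x=\bigl(h:(T,U)\to (P,V)\bigr),\qquad P\in \CP,$$
and write $U_x:=h^{-1}(V)\subset U$. We make two observations.

\medskip

\noindent(i) \emph{There is $x_0\in \bJ$ with $U_{x_0}=U$.} Indeed, choose a closed embedding $h$ of $T$
into an open subset $\Omega$ of some $P\in \CP$, and take $V=\Omega\smallsetminus h(T\smallsetminus U)$.

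\medskip

\noindent(ii) \emph{The category $\bJ$ has binary products, and $U_{x_1\times x_2}=U_{x_1}\cup U_{x_2}$.}
Indeed, consider
$$(h_1,h_2):(T,U)\to \bigl(P_1\times_X P_2,\ (V_1\times_X P_2)\cup (P_1\times_X V_2)\bigr).$$
This map is proper over $V_1\times_X P_2$, because $h_1$ is proper over $V_1$ and $P_2$ is separated
over $X$. Likewise it is proper over $P_1\times_X V_2$, and hence over the union. So it is an object of
$\bJ$. It is the product, since the preimage of a union lies in a given open set if and only if the
preimage of each piece does.

\medskip

Let $\bJ_0\subset \bJ$ be the full subcategory of those $x$ for which $M$ is $U_x$-local. It contains
$x_0$, and it contains $x_0\times y$ for every $y\in \bJ$. The natural transformations
$$x\leftarrow x_0\times x\to x_0 \qquad\text{and}\qquad x\leftarrow x_0\times x\to x_0\times y$$
show that $\bJ_0$ and each $(\bJ_0)_{/y}$ are contractible. In particular, $\bJ_0\to \bJ$ is initial.

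\medskip

Taking the coCartesian arrow out of $b$ defines a functor $\bJ\to \bA_{b/}$. It is left adjoint to the
projection, so it too is initial. It identifies $\bJ_0$ with the full subcategory of $\bA_{b/}$ spanned
by the moves. Thus \emph{the moves from $b$ to objects of $\bA$ form a contractible initial subcategory
of $\bA_{b/}$.}

\sssec{Step 3: arbitrary cycles}

Let $\bV$ be any category, and let $H:\bA\to \bV$ be a functor that inverts moves. By Lemma
\ref{l:cancel}, the composite $\bJ_0\to \bA\to \bV$ inverts all arrows. So by Step 2 the limit of $H$
over $\bA_{b/}$ exists, and is the value of $H$ at any object of $\bJ_0$. In other words, $H$ has a right
Kan extension $\widetilde H:\bB\to \bV$, and $\widetilde H$ inverts every move with target in $\bA$.

\medskip

Now let $w:b\to b'$ be any move in $\bB$, with $b'=(T',U',M')$. Apply (i) to $b'$. This gives a move
$w':b'\to (P,V,N)\in \bA$ such that the preimage of $V$ in $T'$ is exactly $U'$. Then $V$ and $U'$ have
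the same preimage in $T$, so $w'\circ w$ is a move. Since $\widetilde H$ inverts $w'$ and $w'\circ w$, it
inverts $w$.

\medskip

Conversely, let $H':\bB\to \bV$ invert moves. The map from $H'$ to the right Kan extension of $H'|_\bA$
is an isomorphism on $\bA$. It is then an isomorphism everywhere, because both functors invert moves and
every $b$ admits a move to an object of $\bA$.

\medskip

So restriction and right Kan extension are mutually inverse equivalences between the functors on $\bB$
and on $\bA$ that invert moves. This means that $\bA[W^{-1}]\simeq \bB[W^{-1}]$, and Theorem
\ref{t:present} is proved. \qed

\section{The action of correspondences} \label{s:action}

From now on $X$ and $\bE$ vary. Every construction below is natural in $\bE$, which we omit from the
notation.

\ssec{Functoriality of cycles}

\begin{prop} \label{p:action}
The assignment $X\mapsto \Cyc(X)$ extends to a functor on $\Corr^\op$, whose transition functors
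preserve moves. On horizontal arrows it is the usual functor given by composing structure maps, and on
vertical arrows it is the usual functor given by base change.
\end{prop}

The point of the proof is that a slice category is a mapping space in a category of correspondences.

\begin{proof}
Let $\Trip\to \bC$ be the Cartesian fibration with fiber $\on{Open}(T)^\op\times \bD(T)$ over $T$. Its
objects are all triples $(T,U,M)$. Its morphisms are maps $h$ with $h^{-1}(U')\subset U$, together with
$M\to h^\diamond M'$; no locality or properness is required. The fibers have finite limits, and the
transition functors preserve them. So $\Trip$ has a fiber product whenever the underlying one exists in
$\bC$, and the projection has the right adjoint $X\mapsto (X,\emptyset,0)$. Let $\Trip(X)$ be the
category of triples equipped with an aft map $T\to X$.

\medskip

For $[n]\in \mathbf\Delta$, let $\Corr_n$ be the category of correspondences in $\Funct([n],\Trip)$,
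where the vertical arrows are arbitrary and the horizontal ones are those whose components lie over aft
maps. Sending $X$ to the constant diagram $\ul X$ with value $(X,\emptyset,0)$ defines functors
$\Corr\to \Corr_n$, naturally in $[n]$. Let $\on{pt}=\Spec(k)$. Since $\ul{\on{pt}}$ is final in
$\Funct([n],\Trip)$, a correspondence from $\ul X$ to $\ul{\on{pt}}$ is just a horizontal arrow with
target $\ul X$. That is,
$$\Maps_{\Corr_n}(\ul X,\ul{\on{pt}})\simeq \Funct([n],\Trip(X))^\simeq.$$
The left-hand side is a functor of $(X,[n])\in \Corr^\op\times \mathbf\Delta^\op$. Categories embed
fully faithfully into simplicial spaces, so $X\mapsto \Trip(X)$ becomes a functor on $\Corr^\op$.

\medskip

By the definition of the simplices of $\Corr_n$, composing a correspondence
$\ul X\leftarrow z\to \ul{\on{pt}}$ with a chain of horizontal arrows composes $z\to \ul X$ with that
chain. Composing it with a chain of vertical arrows forms the ladder of Cartesian squares over that
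chain. So the two restrictions are as stated. The base change of $(T,U,M)$ along $f:X'\to X$ is
$(T\times_X X',f_T^{-1}(U),f_T^\diamond M)$, where $f_T$ is the projection to $T$.

\medskip

Finally, $\Cyc(X)$ is a subcategory of $\Trip(X)$, cut out by conditions on objects and arrows. So we
only have to check that the transition functors preserve these conditions, and moves. For composition
this is clear, since the conditions do not mention $X$. For base change it follows from (D1) and formula
\eqref{e:push}. For a map $\bE\to \bE'$ it holds because composing with it commutes with $h^\diamond$,
$p_\sharp$ and $j_\diamond$.
\end{proof}

\ssec{Embeddable maps}

\sssec{}

Call a map $T\to X$ \emph{embeddable} if $T$ admits an immersion over $X$ into $(\BP^1)^n\times X$ for
some $n\geq 0$. Embeddable maps include open embeddings, and are stable under composition and base
change. Let $\Corr_\emb\subset \Corr$ be the subcategory of correspondences \eqref{e:corr} with $g$
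embeddable.

\medskip

We apply Theorem \ref{t:present} twice: with $\CP$ the class of the schemes $(\BP^1)^n\times X$, and with
$\CP$ the class of all proper $X$-schemes. Denote the resulting categories by
$$\Cyc^\emb(X)\subset \Cyc^\pr(X)\subset \Cyc(X).$$
The first is a subfunctor of $\Cyc$ on $(\Corr_\emb)^\op$. The second is a subfunctor on
$\bC_{\on{proper}}$, acting by composition.

\sssec{} \label{sss:Phi}

By Theorem \ref{t:present}, for $?\in\{\emb,\pr\}$ and each $X$, the functor
$\bE\mapsto \Cyc^?(X)[W^{-1}]^\simeq$ is corepresented by $\IndCoh(X)$. The Yoneda lemma therefore gives
functors
$$\Phi:\Corr_\emb\to \DGCat \qquad\text{and}\qquad \Phi^\pr:(\bC_{\on{proper}})^\op\to \DGCat,$$
characterized by
$$\Maps(\Phi(X),\bE)\simeq \Cyc^\emb(X)[W^{-1}]^\simeq,\qquad
\Maps(\Phi^\pr(X),\bE)\simeq \Cyc^\pr(X)[W^{-1}]^\simeq.$$
We use $\iota$ to identify both $\Phi(X)$ and $\Phi^\pr(X)$ with $\IndCoh(X)$. The inclusion
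$\Cyc^\emb(X)\subset \Cyc^\pr(X)$ then induces the identity of $\IndCoh(X)$.

\ssec{Recovering the elementary functors}

\begin{prop} \label{p:identify}
These identifications extend canonically to isomorphisms of functors
$$\Phi|_\bC\simeq \IndCoh_*,\qquad \Phi|_{(\bC_{\on{open}})^\op}\simeq \IndCoh^*_{\on{open}},\qquad
\Phi^\pr\simeq \IndCoh^!_{\on{proper}}.$$
\end{prop}

\begin{proof}
The base change of $(X,X,M)$ along $X'\to X$ is given by the Cartesian arrow of $\Trip\to \bC$ over
$X'\to X$. So $\iota$ is a natural transformation of functors on $\bC^\op$. This gives the first
isomorphism.

\medskip

We prove the other two together. Let $\fc$ stand for ``proper" or ``open". Apply $\Maps(-,\bE)$ to
$\IndCoh^!_{\on{proper}}$ or to $\IndCoh^*_{\on{open}}$, respectively. The result is a functor
$X\mapsto \bD(X)^\simeq$ on $\bC_\fc$, with transition maps $h_\sharp$ or $h_\diamond$. Let
$\bL\to \bC_\fc$ be its left fibration. By Sect.~\ref{sss:adj}, $\bL$ is the subcategory of the Cartesian
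fibration of $\bD$ formed by those arrows $(T,M)\to (T',M')$ over $h\in \bC_\fc$ for which:

\begin{itemize}
\item in the proper case, $h_\sharp M\to M'$ is an isomorphism;
\item in the open case, $M\to M'|_T$ is an isomorphism and $M'$ is $T$-local.
\end{itemize}

In the open case this is seen as follows. By Sect.~\ref{sss:adj}, $\bL^\op$ consists of the Cartesian
arrows in the coCartesian fibration of $\bD$ over $(\bC_{\on{open}})^\op$. As $h_\diamond$ is fully
faithful, these are the coCartesian arrows with local source. Passing to opposite categories gives the
description above.

\medskip

Define a subcategory $\bN(X)\subset \Cyc(X)$. Its objects are the cycles with $t\in \bC_\fc$, and its
arrows are the morphisms that lie over arrows of $\bL$. In addition, in the proper case we require
$U=T$ for objects, and in the open case we require $U'\subset U$ (inside $X$) for arrows. These
subcategories form a subfunctor on $\bC_\fc$, and all their arrows are moves. We obtain maps, natural in
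$X\in \bC_\fc$,
\begin{equation} \label{e:zigzag}
\bD(X)^\simeq\longleftarrow |\bN(X)|\longrightarrow \Cyc^?(X)[W^{-1}]^\simeq.
\end{equation}
Here $?=\pr$ in the proper case and $?=\emb$ in the open case. The left map is transport along
$t:T\to X$ in the left fibration $\bL$.

\medskip

For fixed $X$, the map $\iota:\bD(X)^\simeq\to |\bN(X)|$ is a section of the left map. It is also a
homotopy inverse, because of the following natural arrows in $\bN(X)$, in the proper and open case
respectively:
$$(T,T,M)\to (X,X,t_\sharp M),\qquad (T,U,M)\to (X,U,t_\diamond M)\leftarrow (X,X,t_\diamond M).$$
By Theorem \ref{t:present}, the right map in \eqref{e:zigzag} is then an equivalence too. The Yoneda
lemma turns \eqref{e:zigzag} into the required isomorphism.
\end{proof}

\section{Proof of Theorem \ref{t:main}} \label{s:general}

\ssec{Quasi-affine DG schemes}

\sssec{}

Call a DG scheme \emph{quasi-affine} if it is open in a Noetherian affine DG scheme. Let $\QAff(X)$ be
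the category of aft maps $T\to X$ with $T$ quasi-affine. The next lemma, which for classical schemes is
\cite[Tag 04II]{St}, shows that the structure maps and the morphisms of $\QAff(X)$ are all embeddable.

\begin{lem} \label{l:qaff}
An aft map $T\to X$ with quasi-affine source is embeddable.
\end{lem}

\begin{proof}
Let $T$ be open in $\Spec(A)$. Cover $T$ by finitely many principal opens $T_i=\Spec(A[a_i^{-1}])$, each
mapping into an affine open $X_i=\Spec(R_i)$ of $X$. The algebra $H^0(A)[a_i^{-1}]$ is generated over
$H^0(R_i)$ by $a_i^{-1}$ and finitely many elements $b_{il}\in H^0(A)$. Take all the $a_i$ and $b_{il}$ as
the coordinates of a map $T\to \BA^n\times X$.

Let $\Omega_i\subset \BA^n\times X_i$ be the open subset where the coordinate corresponding to $a_i$ is
invertible. Its preimage is $T_i$, and $T_i\to \Omega_i$ is a closed embedding. So $T$ is closed in
$\bigcup_i\Omega_i$, which is open in $(\BP^1)^n\times X$.
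\end{proof}

\begin{lem} \label{l:descent}
For every $X$, the functor
$$\Phi(X)\to \lim_{T\in \QAff(X)^\op}\Phi(T),$$
formed using horizontal arrows, is an equivalence.
\end{lem}

\begin{proof}
For $U\subset X$ open, consider the functor
\begin{equation} \label{e:on U}
\Phi(U)\to \lim_{T\in \QAff(X)^\op}\Phi(T\times_X U).
\end{equation}
It is an equivalence if $U$ is quasi-affine. Indeed, $T\mapsto T\times_X U$ is right adjoint to the
inclusion $\QAff(U)\to \QAff(X)$, hence cofinal, and $U$ is then the final object of $\QAff(U)$.

By Proposition \ref{p:identify} and Lemma \ref{l:MV}, both sides of \eqref{e:on U} take a union of two
opens to a fiber product. An open subset of a quasi-affine DG scheme is quasi-affine. So induction on the
number of quasi-affine opens needed to cover $U$ shows that \eqref{e:on U} is always an equivalence. Now
take $U=X$.
\end{proof}

\ssec{Construction of the functor}

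\sssec{}

We define $\IndCoh_{\on{corr}}$ to be the right Kan extension of $\Phi$ along $\Corr_\emb\to \Corr$. Its
value at $X$ is the limit of $\Phi(Y)$ over the comma category $(\Corr_\emb)_{X/}$. The objects of this
category are all correspondences $X\leftarrow Z\to Y$, and its morphisms come from morphisms $Y\to Y'$ in
$\Corr_\emb$.

\sssec{}

Let $\bI_X$ be the category of aft $X$-schemes and embeddable maps between them. A morphism in the comma
category from $(X\leftarrow Z=Z)$ to $(X\leftarrow Z'\to Y')$ is the same as an embeddable map $Z'\to Z$
over $X$. So the functor
$$\bI_X^\op\to (\Corr_\emb)_{X/},\qquad Z\mapsto (X\leftarrow Z=Z)$$
has a right adjoint, and is initial.

\medskip

Lemma \ref{l:descent}, applied to each $Z\in \bI_X$, says that the restriction of $\Phi$ to $\bI_X^\op$ is
right Kan extended from the full subcategory $\QAff(X)^\op$. Therefore
\begin{equation} \label{e:value}
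\IndCoh_{\on{corr}}(X)\simeq \lim_{Z\in \bI_X^\op}\Phi(Z)\simeq \lim_{T\in \QAff(X)^\op}\Phi(T).
\end{equation}
This equivalence factors through the counit $\IndCoh_{\on{corr}}(X)\to \Phi(X)$. By Lemma
\ref{l:descent} again, the counit is thus an isomorphism
$$\IndCoh_{\on{corr}}|_{\Corr_\emb}\simeq \Phi.$$
Since $\Corr_\emb$ contains $\bC$ and $(\bC_{\on{open}})^\op$, Proposition \ref{p:identify} gives points
(b) and (c) of Theorem \ref{t:main}.

\ssec{Proper maps}

A proper map need not be embeddable, so point (a) takes one more step. By Proposition \ref{p:identify},
we have to identify the restriction of $\IndCoh_{\on{corr}}$ to $(\bC_{\on{proper}})^\op$ with $\Phi^\pr$.

\sssec{}

Let $\bK$ be the category whose objects are aft maps $T\to X$ with $T$ quasi-affine, and whose morphisms
are commutative squares in which $X\to X'$ is proper. The map $T\to T'$ is then aft, hence embeddable. The
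projection $\bK\to \bC_{\on{proper}}$ is a coCartesian fibration with fibers $\QAff(X)$. So the right Kan
extension of $(T\to X)\mapsto \Phi(T)$ along $\bK^\op\to (\bC_{\on{proper}})^\op$ is the functor
$$R(X)=\lim_{T\in \QAff(X)^\op}\Phi(T).$$
The maps $\IndCoh_{\on{corr}}(X)\to \IndCoh_{\on{corr}}(T)\simeq \Phi(T)$ are natural on $\bK^\op$. They
define a map
$$\IndCoh_{\on{corr}}|_{(\bC_{\on{proper}})^\op}\to R,$$
which is an isomorphism by \eqref{e:value}.

\sssec{}

On the other hand, the functoriality of $\Cyc$ on horizontal arrows gives maps $\Cyc(T)\to \Cyc(X)$,
natural on $\bK$. By Lemma \ref{l:qaff} they take $\Cyc^\emb(T)$ into $\Cyc^\emb(X)\subset \Cyc^\pr(X)$.
So they restrict to a natural transformation $\Cyc^\emb(T)\to \Cyc^\pr(X)$ between subfunctors on $\bK$.
Inverting moves and applying the Yoneda lemma, we get maps $\Phi^\pr(X)\to \Phi(T)$, natural on $\bK^\op$.
These amount to a map
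$$\Phi^\pr\to R.$$
At a fixed $X$, it is the equivalence $\Phi^\pr(X)\to \Phi(X)$ of Sect.~\ref{sss:Phi} followed by that of
Lemma \ref{l:descent}. Hence
$$\IndCoh_{\on{corr}}|_{(\bC_{\on{proper}})^\op}\simeq R\simeq \Phi^\pr\simeq \IndCoh^!_{\on{proper}}.$$
This proves point (a), and completes the proof of Theorem \ref{t:main}. \qed

\begin{thebibliography}{GHN}

\bibitem[AJL]{AJL} L.~Alonso Tarr\'io, A.~Jerem\'ias L\'opez and E.~Loureiro Novo,
{\it Grothendieck duality over commutative DG-algebras}, arXiv:2612.48370.

\bibitem[Ba]{Ba} C.~Barwick, {\it Spectral Mackey functors and equivariant algebraic K-theory (I)},
Adv. Math. {\bf 304} (2017).

\bibitem[BD]{BD} P.~Baum and R.~G.~Douglas, {\it K homology and index theory},
Proc. Sympos. Pure Math. {\bf 38}, Part 1 (1982).

\bibitem[Ch]{Ch} X.~Chu, {\it Two-dimensional localizations}, arXiv:2612.24856.

\bibitem[CKN]{CKN} S.~Carmeli, G.~Kapon and N.~Nissan,
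{\it Six functor formalisms via internal higher algebra}, arXiv:2609.37520.

\bibitem[CLL]{CLL} B.~Cnossen, T.~Lenz and S.~Linskens,
{\it Universality of span 2-categories and the construction of 6-functor formalisms}, arXiv:2505.19192.

\bibitem[De]{De} P.~Deligne, {\it Cohomologie \`a supports propres}, SGA 4, Expos\'e XVII,
Lecture Notes in Math. {\bf 305} (1973).

\bibitem[Ga]{Ga} D.~Gaitsgory, {\it Ind-coherent sheaves}, Mosc. Math. J. {\bf 13} (2013);
arXiv:1105.4857.

\bibitem[GHN]{GHN} D.~Gepner, R.~Haugseng and T.~Nikolaus,
{\it Lax colimits and free fibrations in $\infty$-categories}, Doc. Math. {\bf 22} (2017).

\bibitem[GR]{GR} D.~Gaitsgory and N.~Rozenblyum, {\it A study in derived algebraic geometry, Volume I:
Correspondences and duality}, Math. Surveys Monogr. {\bf 221} (2017).

\bibitem[Ha]{Ha} R.~Hartshorne, {\it Residues and duality}, Lecture Notes in Math. {\bf 20} (1966).

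\bibitem[Kr]{Kr} H.~Krause, {\it The stable derived category of a Noetherian scheme},
Compos. Math. {\bf 141} (2005).

\bibitem[Ku]{Ku} J.~Kuijper, {\it A descent principle for compactly supported extensions of functors},
arXiv:2204.08968.

\bibitem[Lu]{Lu} J.~Lurie, {\it Higher topos theory}, Ann. of Math. Stud. {\bf 170} (2009).

\bibitem[LZ]{LZ} Y.~Liu and W.~Zheng, {\it Gluing restricted nerves of $\infty$-categories},
arXiv:1211.5294.

\bibitem[Ma]{Ma} L.~Mann, {\it A $p$-adic 6-functor formalism in rigid-analytic geometry},
arXiv:2206.02022.

\bibitem[Na]{Na} S.~Nayak, {\it Pasting pseudofunctors}, arXiv:math/0406501.

\bibitem[Sch1]{Sch1} P.~Scholze, {\it Six-functor formalisms}, arXiv:2510.26269.

\bibitem[Sch2]{Sch2} P.~Scholze, {\it Lectures on condensed mathematics}, arXiv:2605.03658.

\bibitem[St]{St} The Stacks Project Authors, {\it The Stacks project}.

\end{thebibliography}

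\end{document}
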